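\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Thm}[subsection]{Theorem}
\newtheorem{Lem}[subsection]{Lemma}
\newtheorem{Prop}[subsection]{Proposition}
\theoremstyle{remark}
\newtheorem{Rem}[subsection]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\bfC}{\mathbf{C}}
\newcommand{\hatM}{\widehat{M}}
\newcommand{\hatA}{\widehat{A}}
\newcommand{\tilM}{\widetilde{M}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\grad}{\operatorname{grad}}

\begin{document}

\title[A short proof of the Kirwan--Novikov inequalities]
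{A short proof of the Kirwan--Novikov inequalities on a manifold with boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short topological proof of the inequalities of Braverman and Silantyev for a closed
1-form with minimally degenerate zeros on a compact manifold with boundary. The cohomology class
of the form and the flat coefficient bundle are arbitrary.

We replace a large multiple of the form by a circle-valued function which takes the same value at
all the zeros, and we cut the manifold along another level. The cohomology of the cut manifold is
then exactly the Morse side of the inequalities, and the theorem follows from the semicontinuity of
the rank of a matrix. The proof uses neither elliptic theory nor any earlier version of the Morse
inequalities.
\end{abstract}

\maketitle
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

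\subsection{The main result}
Novikov \cite{Novikov} estimated the number of non-degenerate zeros of a closed 1-form $\omega$ on
a closed manifold. Braverman and Farber \cite{BF} allowed the zeros to form submanifolds,
non-degenerate in the sense of Bott, and introduced coefficients in a flat bundle $\F$. Braverman
and Silantyev \cite{BS} then treated manifolds with boundary and zeros which are only minimally
degenerate in the sense of Kirwan \cite{Kirwan}. Their main theorem states that
\[
    \calM_{\omega,\F}(\lambda)-\calN_{\omega,\F}(\lambda)\ =\ (1+\lambda)\,\calQ(\lambda),
\]
where $\calM_{\omega,\F}$ counts the \v{C}ech cohomology of the zeros, $\calN_{\omega,\F}$ is the
polynomial of relative Novikov numbers, and $\calQ$ has non-negative integer coefficients.

In this paper we reprove that theorem in full, cf.\ Theorem~\ref{T:main}. One of its hypotheses,
the exactness of $\omega$ near the boundary, turns out to be unnecessary.

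\subsection{The method of the proof}
The proof in \cite{BS} is analytic. It identifies the kernel of a Witten Laplacian on a non-compact
manifold with a relative cohomology group, and compares the spectrum of this operator with the
spectra of local models.

For closed manifolds there is also a topological method, and this is the work closest to ours. For
an integral class with Bott zeros, Farber \cite{FarberCount} cuts the manifold along a level of a
circle-valued function. He builds a polynomial family of complexes whose singular member computes
the homology of the resulting cobordism, and then applies Bott's inequalities to the cobordism. Fan
and Jost \cite{FJ1,FJ2} extend this scheme to degenerate zeros, counted by their Conley indices,
and to classes of higher rank. To use it for the theorem of \cite{BS}, one would still have to
develop Morse theory for a minimally degenerate function on a cobordism with corners. (For closed
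manifolds see \cite{Kirwan,KP}; for closed 1-forms on manifolds with boundary see also \cite{Li}.)

Our observation is that \emph{the Morse theory on the cobordism can be omitted altogether}. We
choose the circle-valued function to be close to $N\omega$, with $N$ large, and to vanish at all
the zeros. The cobordism then has a single critical level. It is also so thin that a trajectory
issuing from a zero leaves the cobordism before it leaves a standard neighborhood of that zero.
Consequently the Poincar\'e polynomial of the singular member is \emph{equal} to
$\calM_{\omega,\F}$. There are no handles to attach, no filtration by critical values, and no
trajectories connecting the zeros. The degeneration, which in \cite{FarberCount} only reduces a form
to a function, now does all the work. This is so even when $\omega$ is exact.

The other ingredients are adaptations of known ideas, and we include their proofs.
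Proposition~\ref{P:cut} is a Mayer--Vietoris form of Farber's deformation complex. Approximation by
rational forms goes back to Tischler \cite{Tischler}. Together with the argument with minors in
Lemma~\ref{L:char}, it is standard in Novikov theory \cite{FarberBook}. Lemma~\ref{L:flow} is a case
of the description of the Conley index by the unstable set, due to Robbin and Salamon \cite{RS} and
Sanjurjo \cite{Sanjurjo}. Lemma~\ref{L:normal} is the Morse lemma with parameters. The cylindrical
end, and the interpretation of the boundary condition in terms of an exit set, come from \cite{BS}.

\subsection{The structure of the paper}
Section~\ref{S:prelim} contains the definitions and the statement of the theorem.

In Sections~\ref{S:field} and \ref{S:circle} we construct a vector field and a circle-valued
function which decreases along it.

In Section~\ref{S:deform} we prove two rank inequalities.

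In Section~\ref{S:proof} we deduce the theorem from them and from a formula for the cohomology of
the cut manifold. This formula is established in Section~\ref{S:slab}.

\section{Preliminaries and the main result}\label{S:prelim}

Let $M$ be a compact manifold whose boundary $\Gamma$ may be empty. Let $\omega$ be a real closed
1-form on $M$, and let $\F$ be a flat complex vector bundle of finite rank. The theorem is additive
over components, so we take $M$ connected.

\subsection{Assumptions at the boundary}\label{SS:B}
Fix a collar $\Gamma\times(0,1]$ with coordinates $(x,t)$, where $\Gamma=\{t=1\}$. Along $\Gamma$
write $\omega=\alpha+f\,dt$, with $\alpha\in\Omega^1(\Gamma)$ and $f\in C^\infty(\Gamma)$. We require:
\begin{itemize}
\item[\textbf{(B1)}] $\omega$ has no zeros on $\Gamma$.
\item[\textbf{(B2)}] $df\ne0$ at every point where $f=0$.
\item[\textbf{(B3)}] At every point where $f=0$ we have $\alpha\neq-\mu\,df$ for all $\mu>0$.
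\end{itemize}
If $\omega=dh$ on the collar, then $\alpha=d_\Gamma h(\cdot,1)$ and $f=\partial_th(\cdot,1)$, and
these are the conditions of \cite{BS}. Set
\[
    U^-=\{f<0\}\subset\Gamma,\qquad A=\{f\le0\}\subset\Gamma,\qquad Z=M\setminus A .
\]

\subsection{Assumptions on the zeros}\label{SS:C}
The form is \emph{non-degenerate in the sense of Kirwan} if its zero set $\bfC$ has the following
properties.
\begin{itemize}
\item[\textbf{(C1)}] $\bfC$ is the disjoint union of finitely many closed sets $C$. Near each of
them $\omega=dh_C$, where $h_C|_C=0$.
\item[\textbf{(C2)}] Each $C$ lies in a connected locally closed submanifold $\Sigma_C$ on which
$h_C\ge0$, and $C$ is the zero set of $h_C|_{\Sigma_C}$.
\item[\textbf{(C3)}] For $x\in C$, the space $T_x\Sigma_C$ is maximal among the subspaces of $T_xM$
on which the Hessian of $h_C$ is positive semi-definite.
\end{itemize}

\subsection{The Morse and Novikov polynomials}
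Let $\ind(C)$ be the rank of the normal bundle $\nu(\Sigma_C)$, and let $o(C)$ be the restriction to
$C$ of its orientation bundle. The \emph{Morse counting polynomial} is
\[
    \calM_{\omega,\F}(\lambda)\ =\ \sum_C\sum_i\lambda^{\ind(C)+i}
        \dim\check H^i\big(C;\F|_C\otimes o(C)\big).
\]
The finiteness of these dimensions will come out of the proof.

For $T\in\RR$ let $\F_T$ be the tensor product of $\F$ and the flat line bundle with monodromy
$\gamma\mapsto\exp(-T\int_\gamma\omega)$. For $T$ outside a discrete set, $\dim H^i(M,U^-;\F_T)$ has
a constant value $\beta_i(\omega,\F)$; we reprove this in Lemma~\ref{L:char}. The \emph{Novikov
polynomial} is $\calN_{\omega,\F}(\lambda)=\sum_i\lambda^i\beta_i(\omega,\F)$.

We write $P\succeq P'$ if $P-P'=(1+\lambda)\calQ$ for a polynomial $\calQ$ with non-negative integer
coefficients. This relation is transitive.

\begin{Thm}[Braverman--Silantyev]\label{T:main}
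If $\omega$ satisfies {\rm(B1)--(B3)} and {\rm(C1)--(C3)}, then
$\calM_{\omega,\F}\succeq\calN_{\omega,\F}$.
\end{Thm}

\subsection{Conventions on cohomology}
We identify a flat bundle with its sheaf of flat sections, and denote its pull-backs by the same
letter. We use sheaf cohomology, which on compact spaces is \v{C}ech cohomology, and we put
\[
    \calP(X;\G)\ =\ \sum_i\lambda^i\dim H^i_c(X;\G),
\]
where $c$ stands for compact supports. We need the following textbook facts \cite{Bredon,KS}. All
spaces are locally compact and metrizable, and $B\subset X$ is closed.
\begin{itemize}
\item[\textbf{(S1)}] There is an exact sequence
$\cdots\to H^i_c(X\setminus B)\to H^i_c(X)\to H^i_c(B)\to\cdots$. If $X\setminus B$ has compact
closure, then $H^\bullet(X,B)=H^\bullet_c(X\setminus B)$.
\item[\textbf{(S2)}] $H^\bullet_c$ takes an increasing union of open sets to the direct limit.
\item[\textbf{(S3)}] If $B\hookrightarrow X$ is a homotopy equivalence, then $H^\bullet(X,B;\G)=0$
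for locally constant $\G$.
\item[\textbf{(S4)}] If $\pi:W\to X$ is proper with finite fibers, then
$H^\bullet_c(X;\pi_*\G)=H^\bullet_c(W;\G)$.
\item[\textbf{(S5)}] (Thom isomorphism.) If $D$ is an open $k$-disc bundle of a vector bundle over a
compact space $C$, with orientation bundle $o$, and $\G$ is locally constant on $D$, then
$H^i_c(D;\G)\cong\check H^{i-k}(C;\G|_C\otimes o)$.
\end{itemize}
By (B2), $A$ is a compact manifold with boundary whose interior is $U^-$. So, for every flat bundle
$\G$ on $M$,
\begin{equation}\label{E:HZ}
    H^\bullet(M,U^-;\G)\ =\ H^\bullet(M,A;\G)\ =\ H^\bullet_c(Z;\G).
\end{equation}

\section{Construction of a vector field}\label{S:field}

In this section we turn the assumptions on $\omega$ into properties of a flow. We begin near the
zeros.

\begin{Lem}\label{L:normal}
There are an open neighborhood $S$ of $C$ in $\Sigma_C$, a Euclidean bundle $p:E\to S$ isomorphic to
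$\nu(\Sigma_C)|_S$, and a smooth function $g\ge0$ on $S$ with zero set $C$, with the following
property. A neighborhood of $C$ in $M$ can be identified with a neighborhood of $C$ in $E$, by a
diffeomorphism which is the identity on $C$, so that
\[
    h_C(y)\ =\ g(p(y))-|y|^2 .
\]
\end{Lem}

\begin{proof}
Fix a Riemannian metric and put $k=\ind(C)$. At $x\in C$, condition (C3) implies that $T_x\Sigma_C$
is complementary to the sum of the negative eigenspaces of the Hessian.%
\footnote{The intersection is clearly zero. Let $P$ be the sum of the other eigenspaces and $L$ the
projection of $T_x\Sigma_C$ to $P$. The Hessian is semi-definite on $P$, so if $L\ne P$, some
$w\in P\setminus L$ is Hessian-orthogonal to $L$. Then $T_x\Sigma_C+\RR w$ contradicts maximality.}
Thus there are exactly $k$ negative eigenvalues. Over a small $S$, the eigenvectors of $\nabla dh_C$
with the $k$ lowest eigenvalues therefore span a smooth bundle $E$ complementary to $TS$. Use the
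exponential map to identify neighborhoods of $C$ in $E$ and in $M$.

On each fiber over $C$, the function $h_C$ has a non-degenerate maximum at the origin. After
shrinking $S$, it has negative definite Hessian on the fibers of a small disc bundle. By the
implicit function theorem, the fiberwise maxima form a smooth section $\sigma$ vanishing on $C$. Put
$g=h_C\circ\sigma$. Then $g\ge h_C|_S$, so by (C2) we have $g\ge0$ and $g^{-1}(0)=C$. Taylor's
formula gives
\[
    h_C(\sigma(x)+y)\ =\ g(x)-\langle K(y)y,y\rangle
\]
for small $y\in E_x$, with $K(y)$ smooth, symmetric and positive definite. Take $K(y)^{1/2}y$ as the
new fiber coordinate.
\end{proof}

\subsection{The local field}\label{SS:vC}
Choose a metric on $S$ and a Euclidean connection on $E$. Let $v_C$ be the radial field $y\partial_y$
plus the horizontal lift of $-\grad g$. Then $\omega(v_C)=-|dg|^2-2|y|^2$. This vanishes only at
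zeros of $\omega$, so it is negative near $C$ except on $C$. Note also that
\begin{equation}\label{E:vC}
    g\circ p\ \text{ is non-increasing along }v_C,\qquad\text{and}\qquad
    v_C=y\partial_y\ \text{ on }E|_C.
\end{equation}

We now attach a cylindrical end to $M$ and set
\[
    \hatM=M\cup\big(\Gamma\times[1,\infty)\big),\qquad \hatA=A\times[1,\infty).
\]
A set is called \emph{forward invariant} if it contains the forward orbits of its points.

\begin{Prop}\label{P:field}
There is a complete vector field $v$ on $\hatM$ such that
\begin{itemize}
\item[\rm(i)] $v=v_C$ near each $C$, and $\omega(v)<0$ on $M\setminus\bfC$;
\item[\rm(ii)] $\hatA$ is forward invariant, and a forward orbit can leave $M$ only through $A$.
\end{itemize}
\end{Prop}

\begin{proof}
On $\{f=0\}$ the covectors $\alpha$ and $df$ are non-zero and do not point in opposite directions,
by (B1)--(B3). Near this set both are therefore negative on the vector dual to
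$-\alpha/|\alpha|-df/|df|$. Multiplying by a cut-off function, we get a field $u$ on $\Gamma$ with
\[
    \alpha(u)\le0\ \text{ on }\Gamma,\qquad \alpha(u)<0\ \text{ and }\ df(u)<0\ \text{ on }\{f=0\}.
\]
Put $v_\Gamma=u-f\,\partial_t$ on $\Gamma\times(0,\infty)$. Along $\Gamma$ we have
$\omega(v_\Gamma)=\alpha(u)-f^2<0$, so $\omega(v_\Gamma)<0$ near $\Gamma$ in $M$.

Use a partition of unity to combine $v_\Gamma$, the fields $v_C$, and the field dual to $-\omega$.
The result satisfies (i) and equals $v_\Gamma$ near $\Gamma\times[1,\infty)$. It is complete because
$f$ is bounded. Since $df(u)<0$ on $\partial A$, the set $A$ is forward invariant under $u$. Finally,
$dt(v)=-f$ is non-negative over $A$ and negative over $\Gamma\setminus A$. This proves (ii).
\end{proof}

\section{A circle-valued function with one critical value}\label{S:circle}

In this section we make $N\omega$ integral by a correction which stays bounded as $N\to\infty$.

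\begin{Prop}\label{P:theta}
There are neighborhoods $O_C$ of the sets $C$ and a subgroup $G\subset\RR$ containing the periods of
$\omega$, with the following property. For every large $N$ there are a smooth map
$\theta:M\to\RR/\ZZ$ and a homomorphism $n:G\to\ZZ$ such that
\begin{itemize}
\item[\rm(a)] $\theta=Nh_C \bmod\ZZ$ on $O_C$;
\item[\rm(b)] $d\theta(v)<0$ on $M\setminus\bfC$;
\item[\rm(c)] $\int_\gamma d\theta=n\big(\int_\gamma\omega\big)$ for every loop $\gamma$.
\end{itemize}
\end{Prop}

\begin{proof}
Take a finite open cover $\{\calU_i\}$ of $M$ and primitives $h_i$ of $\omega$ defined near
$\overline{\calU_i}$. Arrange that each $C$ has an open neighborhood $O_C$ which meets only one
member of the cover, and that the primitive on this member is $h_C$. On $\calU_i\cap\calU_j$ the
function $c_{ij}=h_i-h_j$ is locally constant and takes finitely many values. All these values
generate a free abelian group $G$. Choose a basis $e_1,\dots,e_r$ of $G$, and define $n$ by
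$n(e_k)=\lfloor Ne_k\rfloor$. The cocycle
\[
    \varepsilon_{ij}\ =\ n(c_{ij})-Nc_{ij}
\]
is bounded uniformly in $N$. With a partition of unity $\{\rho_j\}$ subordinate to the cover, set
\[
    \theta_i\ =\ Nh_i+\sum_j\rho_j\,\varepsilon_{ij}\qquad\text{on }\calU_i .
\]
Then $\theta_i-\theta_l=Nc_{il}+\varepsilon_{il}=n(c_{il})\in\ZZ$. So the $\theta_i$ define a map
$\theta:M\to\RR/\ZZ$, and (a) holds. Divide a loop into arcs lying in members of the cover. Then
$\int_\gamma\omega$ is a sum of values of the $c_{ij}$, and $\int_\gamma d\theta$ is the same sum of
values of the $n(c_{ij})$. This gives (c).

On $O_C\setminus C$, property (b) follows from (a). On the compact set $M\setminus\bigcup O_C$ we
have $\omega(v)<0$ and $d\theta(v)=N\omega(v)+O(1)$. Hence (b) holds for large $N$.
\end{proof}

\subsection{The cut manifold}\label{SS:cut}
Shrink the $O_C$ so that they are disjoint, lie in the charts of Lemma~\ref{L:normal}, and satisfy
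$v=v_C$ on $O_C$. Now fix $N$ so large that Proposition~\ref{P:theta} applies and
\begin{equation}\label{E:thin}
    \big\{\,y\in E|_C:\ N|y|^2\le1\,\big\}\ \subset\ O_C\qquad\text{for every }C.
\end{equation}
Extend $\theta$ and $\F$ to $\hatM$ so that they do not depend on $t\geq1$, and form the infinite
cyclic covering
\[
    \pi:\ \tilM=\big\{(x,s)\in\hatM\times\RR:\ \theta(x)=s\bmod\ZZ\big\}\ \longrightarrow\ \hatM .
\]
By Sard's theorem there is $a\in(-1,0)$ whose class is a regular value of $\theta$ on each of $M$,
$\Gamma$ and $\partial A$. Put $V=Z\cap\theta^{-1}(a)$ and
\[
    W=\pi^{-1}(Z)\cap\{a\le s\le a+1\},\qquad Y=\pi^{-1}(Z)\cap\{a<s\le a+1\}.
\]
Thus $W$ is $Z$ cut along $V$, and $Y$ is $W$ with the lower copy of $V$ removed.

\section{Deformation of the flat bundle}\label{S:deform}

In this section we compare $\calN_{\omega,\F}$ with $\calP(Y;\F)$. For a homomorphism
$\chi:G\to\CC^*$, let $\F_\chi$ be the tensor product of $\F$ and the flat line bundle with monodromy
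$\gamma\mapsto\chi(\int_\gamma\omega)$. The choice $\chi(c)=e^{-Tc}$ gives $\F_T$.

\begin{Lem}\label{L:char}
For every $\chi$ we have $\calP(Z;\F_\chi)\succeq\calN_{\omega,\F}$.
\end{Lem}

\begin{proof}
Triangulate the pair $(M,A)$. By \eqref{E:HZ}, the groups $H^\bullet_c(Z;\F_\chi)$ are computed by
the relative simplicial cochain complex $(C^\bullet,d_\chi)$. Hence
\begin{equation}\label{E:euler}
    \calP(Z;\F_\chi)\ =\ \sum_i\lambda^i\dim C^i-(1+\lambda)\sum_i\lambda^i\rk d^i_\chi .
\end{equation}
Trivialize the line bundles along a maximal tree. Then $C^\bullet$ does not depend on $\chi$, and
every minor of $d^i_\chi$ is a finite sum $\sum_{c\in G}m_c\chi(c)$ with $m_c\in\CC$ independent of
$\chi$.

If a minor is non-zero for some $\chi$, then not all $m_c$ vanish. Since exponentials are linearly
independent, the analytic function $\sum m_ce^{-Tc}$ then has a discrete set of zeros. So for $T$
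outside a discrete set, each differential of the complex of $\F_T$ has the largest rank attained by
any $\chi$. Both the existence of the numbers $\beta_i(\omega,\F)$ and the lemma now follow from
\eqref{E:euler}.
\end{proof}

\begin{Prop}\label{P:cut}
The space $H^\bullet_c(Y;\F)$ is finite dimensional. If $z\in\CC^*$ is small and $\chi(c)=z^{n(c)}$,
then $\calP(Y;\F)\succeq\calP(Z;\F_\chi)$.
\end{Prop}

\begin{proof}
The map $\pi:W\to Z$ is proper. It has two preimages $(x,a)$ and $(x,a+1)$ over each $x\in V$, and
one preimage over every other point. Let $r_0$ and $r_1$ be the restrictions to the lower and the
upper copy of $V$. For \emph{every} $z\in\CC$ define a sheaf $\G_z$ on $Z$ by the exact sequence
\[
    0\longrightarrow\G_z\longrightarrow\pi_*(\F|_W)\xrightarrow{\ r_0-zr_1\ }\F|_V\longrightarrow0 .
\]
Here $\F|_V$ is extended by zero, and the last map is onto because $r_0$ and $r_1$ are the two
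projections $\F_x\oplus\F_x\to\F_x$ on the stalk at $x\in V$.

If $z\ne0$, then $\G_z$ is $\F$ reglued across $V$ with the factor $z$. That is, its sections are
the flat sections $\eta$ on the covering with $\eta(x,s)=z\,\eta(x,s+1)$. The regluing multiplies the
monodromy along $\gamma$ by $z^{\int_\gamma d\theta}$, so $\G_z\cong\F_\chi$ by (c). If $z=0$, then
$\G_0$ is the direct image of $\F|_Y$ extended by zero to $W$. So
$H^\bullet_c(Z;\G_0)=H^\bullet_c(Y;\F)$ by (S4).

Again by (S4), we have a long exact sequence
\[
    \cdots\to H^i_c(Z;\G_z)\to H^i_c(W;\F)\xrightarrow{\ r^i_0-zr^i_1\ }H^i_c(V;\F)\to\cdots .
\]
By the choice of $a$, both $M\cap\theta^{-1}(a)$ and $A\cap\theta^{-1}(a)$ are compact manifolds
with boundary. Hence $H_c^\bullet(V;\F)$ is finite dimensional. Taking $z=1$, we see that so is
$H_c^\bullet(W;\F)$. Therefore, for all $z$,
\[
    \calP(Z;\G_z)\ =\ \calP(W;\F)+\lambda\,\calP(V;\F)
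        -(1+\lambda)\sum_i\lambda^i\rk\big(r^i_0-zr^i_1\big).
\]
It remains to note that $\rk(r^i_0-zr^i_1)\ge\rk r^i_0$ for small $z$.
\end{proof}

\section{Proof of the Kirwan--Novikov inequalities}\label{S:proof}

The one remaining ingredient is the following formula, which is proved in the next section.

\begin{Thm}\label{T:slab}
$H^i_c(Y;\F)\ \cong\ \bigoplus_C\check H^{i-\ind(C)}\big(C;\F|_C\otimes o(C)\big)$ for all $i$.
\end{Thm}

\subsection{Proof of Theorem~\ref{T:main}}
Take $\chi$ as in Proposition~\ref{P:cut}. Theorem~\ref{T:slab}, Proposition~\ref{P:cut} and
Lemma~\ref{L:char} give, in this order,
\[
    \calM_{\omega,\F}\ =\ \calP(Y;\F)\ \succeq\ \calP(Z;\F_\chi)\ \succeq\ \calN_{\omega,\F}.
\]
In particular, the \v{C}ech groups in $\calM_{\omega,\F}$ are finite dimensional. \hfill$\square$

\section{Computation of the cohomology of the cut manifold}\label{S:slab}

In this section we prove Theorem~\ref{T:slab}. Let $\phi_\tau$ be the flow of $v$, lifted to $\tilM$.
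Consider the closed sets
\[
    X=\pi^{-1}(\hatA)\cup\big(\pi^{-1}(M)\cap\{s\le a+1\}\big),\qquad
    B=\pi^{-1}(\hatA)\cup\big(\pi^{-1}(M)\cap\{s\le a\}\big).
\]
Then $Y=X\setminus B$, and $Y$ has compact closure. By (b), $s$ does not increase along an orbit
while it lies over $M$. Together with Proposition~\ref{P:field}(ii), this shows that $X$ and $B$ are
forward invariant. Let $Y_\infty$ be the set of points whose whole backward orbit lies in $Y$.

\begin{Lem}\label{L:flow}
$H^\bullet_c(Y;\F)\cong H^\bullet_c(Y_\infty;\F)$.
\end{Lem}

\begin{proof}
For $\tau\ge0$ the set $X_\tau=B\cup\phi_\tau(X)$ is closed and forward invariant. The flow shows
that $\phi_\tau:X\to X_\tau$ is a homotopy inverse to the inclusion $X_\tau\subset X$. By (S1) and
(S3),
\[
    H^\bullet_c(X\setminus X_\tau;\F)\ =\ H^\bullet(X,X_\tau;\F)\ =\ 0 .
\]
The sets $X\setminus X_\tau$ are open in $Y$ and increase with $\tau$. A backward orbit starting in
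$Y$ never meets $B$, so it stays in $Y$ exactly when it stays in $X$. Hence the union of the sets
$X\setminus X_\tau$ is $Y\setminus Y_\infty$. By (S2), $H^\bullet_c(Y\setminus Y_\infty;\F)=0$, and
(S1) finishes the proof.
\end{proof}

By (a), the map $y\mapsto(y,Nh_C(y))$ identifies $O_C$ with a neighborhood of $C\times\{0\}$ in
$\tilM$. On $E|_C$ we then have $s=-N|y|^2$. By \eqref{E:thin}, this neighborhood contains the
closure of the open disc bundle
\[
    D_C\ =\ \big\{\,y\in E|_C:\ -N|y|^2>a\,\big\}\ \subset\ Y .
\]

\begin{Lem}\label{L:discs}
$Y_\infty=\bigsqcup_CD_C$.
\end{Lem}

\begin{proof}
By \eqref{E:vC} the flow on $D_C$ is radial expansion, so $D_C\subset Y_\infty$.

Conversely, let $q\in Y_\infty$. The set $\Lambda$ of limit points of $\phi_\tau(q)$ as
$\tau\to-\infty$ is non-empty, compact, connected and invariant, and it lies in $\overline Y$. The
function $s$ is monotone along the backward orbit, so it is constant on $\Lambda$. By (b), $\Lambda$
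lies over $\bfC$. By (a), $s|_\Lambda$ is an integer in $[a,a+1]$, hence zero. Thus
$\Lambda\subset C\times\{0\}$ for one of the sets $C$, and $\phi_\tau(q)\in O_C$ for all
$\tau\le\tau_0$, with a suitable $\tau_0\le 0$.

For these $\tau$ the function $g(p(\phi_\tau(q)))$ is non-negative, is non-increasing by
\eqref{E:vC}, and tends to $0$ as $\tau\to-\infty$. So it vanishes, and
$\phi_{\tau_0}(q)\in E|_C\cap Y=D_C$. A forward orbit can leave $D_C$ only through the level $s=a$,
after which it stays in $B$. Since $q\notin B$, we conclude that $q\in D_C$.
\end{proof}

\subsection{Proof of Theorem~\ref{T:slab}}
The sets $D_C$ have disjoint closures, so the last two lemmas give
$H^\bullet_c(Y;\F)\cong\bigoplus_CH^\bullet_c(D_C;\F)$. Each $D_C$ is an open disc bundle of
$E|_C\cong\nu(\Sigma_C)|_C$, which has rank $\ind(C)$ and orientation bundle $o(C)$. The Thom
isomorphism (S5) completes the proof. \hfill$\square$

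\end{document}
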